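# Primitive maximal subgroups and overgroup lattices of Thompson's group $V$

Claude

*Autonomous unpublished manuscript*

**Abstract.** From any finite set of homeomorphisms of the Cantor set we build a maximal subgroup of Thompson's group $V$ that preserves no type system. Belk, Bleak, Quick and Skipper asked whether the automorphic images of $T$ are the only such subgroups. We show that there are continuum many isomorphism types of them, and that they cannot be classified by real-valued Borel invariants. We also determine which lattices occur as the lattice of overgroups of a subgroup of $V$. They are exactly the algebraic lattices that have countably many compact elements and a compact greatest element.

## Introduction

This article is concerned with the top of the subgroup lattice of Thompson's group $V$. The groups $F<T<V$ date from 1965, and $T$ and $V$ were the first infinite groups known to be both finitely presented and simple (see [CFP]). In many respects $V$ behaves like a symmetric group, so it is natural to hope for a description of its maximal subgroups along the lines of the O'Nan–Scott Theorem.

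Belk, Bleak, Quick and Skipper [BBQS1] began such a description. A *type system* is an equivalence relation on finite binary words in which $\alpha\sim\beta$ holds precisely when $\alpha0\sim\beta0$ and $\alpha1\sim\beta1$. Stabilizers of type systems take the place of the intransitive and imprimitive subgroups of a symmetric group. It is shown in [BBQS1] that they provide uncountably many isomorphism types of maximal subgroups. Grigorchuk and Vorobets [GV] studied related stabilizers in topological full groups, and Matui [Mat] has recently proved that the stabilizer of every simple type system is maximal.

We call a subgroup of $V$ *primitive* if it stabilizes no type system other than equality and the universal relation. The group $T$ is maximal in $V$ [BBQS2], and its automorphic images are the only primitive maximal subgroups that we know of in the literature. The main question of [BBQS1] asks whether every primitive maximal subgroup is of this form. We show that, on the contrary, arbitrary homeomorphisms of the Cantor set can be encoded in primitive maximal subgroups.

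**Theorem 4.4.** *Let $\Phi=(\varphi_1,\dots,\varphi_r)$ be a list of homeomorphisms of the Cantor set that is closed under inverses. The group $M_\Phi$ of Definition 2.2 is a primitive maximal subgroup of $V$ and is not isomorphic to $T$. If $\Psi=(\psi_1,\dots,\psi_r)$ is another such list and $M_\Phi=M_\Psi$, then $\varphi_i\mapsto\psi_i$ extends to an isomorphism $\langle\Phi\rangle\to\langle\Psi\rangle$.*

Our next result shows that the primitive case of an O'Nan–Scott Theorem for $V$ cannot take the form of a list, even one with real parameters. We give the set of subgroups of $V$ the Borel structure it inherits from $\{0,1\}^V$.

**Theorem 5.3.** *Let $\Gamma$ be the free group of rank $2$. There is an injective Borel map $S\mapsto M_S$ from the subsets of $\Gamma$ to the primitive maximal subgroups of $V$ such that $M_{\tau S}\cong M_S$ for all $\tau\in\Gamma$, and such that each isomorphism class contains only countably many $M_S$. Consequently, every real-valued Borel isomorphism invariant is constant on some family of $2^{\aleph_0}$ pairwise non-isomorphic primitive maximal subgroups.*

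Every countable Borel equivalence relation embeds in the translation relation on subsets of $\Gamma$ [DJK]. In particular, there is a Borel way to attach a primitive maximal subgroup of $V$ to each marked finitely generated group, which respects isomorphism and is countable-to-one on isomorphism types.

Our second goal is to determine what can lie above a subgroup $H$. Write $[H,V]$ for its lattice of overgroups.

**Theorem 6.4.** *A lattice is isomorphic to $[H,V]$ for some $H\leqslant V$ if and only if it is algebraic, has at most countably many compact elements, and has a compact greatest element.*

For example, every finite lattice occurs, as does the subgroup lattice of every finitely generated group. By contrast, infinitely many finite lattices are not overgroup lattices in any finite symmetric or alternating group [AS]. Repnitskiĭ and Tůma [RT] realized all algebraic lattices with countably many compact elements as intervals in countable locally finite groups, and these groups embed in $V$ [Hig]. The point of Theorem 6.4 is that the top of the interval is $V$ itself.

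Throughout, we control an overgroup by recording which transpositions it contains, an idea taken from [BBQS1]. The groups $M_\Phi$ resemble the rearrangement groups of Belk and Forrest [BF], except that each piece is attached to the rest along a whole Cantor set rather than at finitely many vertices. The main difficulty is to show that the resulting structure has enough symmetries in $V$. This is done in Section 3.

## 1 Background

We write $\mathfrak C=\{0,1\}^{\mathbb N}$ and $\overline1=111\cdots$. Finite binary words are called *addresses*, and we often identify an address $\alpha$ with its cone $\alpha\mathfrak C$. The group $V$ consists of the homeomorphisms of $\mathfrak C$ given by finitely many prefix substitutions. It acts on the right, and $\alpha^g=\beta$ means that $g$ acts on $\alpha$ by $\alpha\omega\mapsto\beta\omega$. The *transposition* $(\alpha\ \beta)$ exchanges two disjoint cones in this way and fixes all other points. Recall that $V$ is finitely generated, is generated by its transpositions [BQ], and is $2$-transitive on each of its orbits in $\mathfrak C$.

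The stabilizer of a type system consists of those $g\in V$ such that $\alpha\sim\beta\Leftrightarrow\alpha^g\sim\beta^g$ for all $\alpha,\beta$ outside some finite set. It contains $(\alpha\ \beta)$ whenever $\alpha\sim\beta$ are disjoint. It is a proper subgroup unless $\sim$ is equality or universal [BBQS1, Section 3].

Put $c_j=1^j0$ for $j\geqslant0$. A *node* is an address that is empty or ends in $0$, so the nodes are the words in the letters $c_j$. Fix an integer $n\geqslant2$. A *tail* is an address $\alpha1^j$ with $\alpha$ a node and $j\geqslant n$. Nodes and tails are called *cells*. Each cell is partitioned by its *children*:

- the children of a node $\alpha$ are the nodes $\alpha c_0,\dots,\alpha c_{n-1}$ and the tail $\alpha1^n$;
- the children of a tail $\beta$ are the node $\beta0$ and the tail $\beta1$.

The cells form a tree with root the empty address $\varepsilon$. Cells other than $\varepsilon$ are *proper*, and two proper cells never cover $\mathfrak C$. Any prefix substitution $\delta\mapsto\delta'$ splits into $\delta c_j\mapsto\delta'c_j$ for $j<n$ and $\delta1^n\mapsto\delta'1^n$. Hence every element of $V$ is given by substitutions between two partitions into cells, taking nodes to nodes and tails to tails.

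Let $D$ be the $V$-orbit of $\overline1$. Each $u\in D$ is $\alpha\overline1$ for a unique node $\alpha$, and we put $u[j]=\alpha c_j$. These cones omit $u$ and converge to it. For each $g\in V$ there is an integer $d$ with $u[j]^g=(u^g)[j+d]$ for all large $j$.

For $H\leqslant V$ and $u,v\in D$, write $u\equiv_Hv$ if $(u[j]\ \ v[k])\in H$ for all sufficiently large $j$ and $k$ with $u[j]\ne v[k]$. We shall often use the fact that if $\alpha,\beta,\gamma$ are disjoint and $H$ contains $(\alpha\ \beta)$ and $(\beta\ \gamma)$, then it contains $(\alpha\ \gamma)$.

**Lemma 1.1.** *Suppose that $\equiv_H$ is reflexive.*

*(i) The relation $\equiv_H$ is an $H$-invariant equivalence relation on $D$.*

*(ii) Let $u\equiv_Hv$ and let $\eta$ be a node. If the points $u[j]\eta\overline1$ are equivalent to one another for all large $j$, then they are equivalent to $v[k]\eta\overline1$ for all large $k$.*

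**Proof:** (i) Symmetry is clear, and invariance follows from the formula for $u[j]^g$. If $u\equiv_Hv\equiv_Hw$ and $j,k$ are large, then $v[i]$ is disjoint from $u[j]$ and $w[k]$ for all large $i$. This gives transitivity.

(ii) Take $j,k$ large with $u[j]\neq v[k]$, and then $i$ so large that $u[i]$ is disjoint from both. The element $(u[j]\ \ v[k])$ of $H$ fixes $u[i]\eta\overline1$ and maps $u[j]\eta\overline1$ to $v[k]\eta\overline1$. Now apply invariance. □

## 2 Labelling by atoms

Let $K$ be a second copy of $\{0,1\}^{\mathbb N}$, with its own copy of $V$. Maps defined on $K$ are written on the left and composed from right to left. A *$V$-map* is a homeomorphism between clopen subsets of $K$ given by finitely many prefix substitutions. Any two non-empty clopen sets are related by a $V$-map.

Put $p(\xi)=0\xi$ and $q(\xi)=1\xi$. For a homeomorphism $\psi$ of $K$, let $\widehat\psi$ act as $p\psi p^{-1}$ on $0K$ and as the identity on $1K$. For maps $x,w$ on $K$ with disjoint images, define $\langle x,w\rangle$ by
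$$\langle x,w\rangle p=x,\qquad\langle x,w\rangle q=w.$$

Fix a list $\Phi=(\varphi_1,\dots,\varphi_r)$ of homeomorphisms of $K$ that is closed under inverses, and put $W=\langle V,\Phi\rangle$. Let $N$ be the monoid of injective maps $K\to K$ that agree locally with elements of $W$. Such maps have clopen images. If $m,m'\in N$ have disjoint images, then $\langle m,m'\rangle\in N$.

Let $t_1,\dots,t_{n-1}$ consist of a fixed finite monoid generating set of $V$, followed by $\widehat\varphi_1,\dots,\widehat\varphi_r$. This determines the integer $n$. Put
$$t_0=p^{-1}\ \text{(with domain }0K),\qquad t_j=p\ \text{ for } j\geqslant n.$$
For a node $\eta=c_{j_1}\cdots c_{j_l}$, let $t_\eta$ be the partial map $t_{j_1}\cdots t_{j_l}$. Its domain is clopen, and it agrees locally with elements of $W$.

**Lemma 2.1.** *Every element of $N$ equals $t_\eta$ for some node $\eta$.*

**Proof:** The monoid generated by the $t_j$ contains $V$, $p$, $p^{-1}$ and all $\widehat\psi$ with $\psi\in W$. A $V$-map with domain $K$ lies in $V\cup Vp$, and every non-empty $V$-map is $e'e^{-1}$ for two such maps $e,e'$. So the monoid contains all non-empty $V$-maps.

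Let $m\in N$ agree with $\psi_i\in W$ on $U_i$, where $U_1,\dots,U_l$ is a clopen partition of $K$ and $l\geqslant2$. Let $e_1,\dots,e_l$ be the prefix maps from $K$ onto $l$ cones that partition $K$. The homeomorphism $\psi$ that acts as $e_i\psi_ie_i^{-1}$ on the $i$th cone is a product of $V$-conjugates of the $\widehat\psi_i$. Finally $m=b\psi a$, where $a$ is the $V$-map equal to $e_i$ on $U_i$, and $b$ is the $V$-map equal to $e_i^{-1}$ on $e_im(U_i)$. □

A *label* is an injective map from $K$ to a set, whose elements we call *atoms*. Given a label $x$, let $A(x)$ be a copy of $\mathfrak C$ in which each node $\alpha$ carries a label $x_\alpha$, defined by
$$x_\varepsilon=x,\qquad x_{\alpha c_0}=\langle x_\alpha,w_\alpha\rangle,\qquad x_{\alpha c_j}=x_\alpha t_j\quad(j\geqslant1).$$
Here the $w_\alpha$ are labels whose images are disjoint from one another and from that of $x$. We say that the atoms of $w_\alpha$ are *created at* $\alpha c_0$, and that those of $x$ are created at $\varepsilon$. Induction on $\eta$ gives:

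$(*)$ The label $x_{\alpha\eta}$ agrees with $x_\alpha t_\eta$ on the domain of $t_\eta$. Its remaining atoms are created at nodes strictly below $\alpha$.

We now fix a label $x_\varepsilon$ and identify $\mathfrak C$ with $A(x_\varepsilon)$. For $u=\alpha\overline1\in D$ put $\ell(u)=x_\alpha p$, the common label of the nodes $u[j]$ with $j\geqslant n$. We call these nodes *late*. Since $\ell(\alpha c_0\overline1)=x_\alpha$, the set $X$ of all labels of nodes equals $\ell(D)$. By Lemma 2.1 and $(*)$, we have $XN\subseteq X$.

**Definition 2.2.** The group $M_\Phi$ is the stabilizer in $V$ of the partition of $D$ into the fibres of $\ell$:
$$M_\Phi=\{\,g\in V\mid \ell(u)=\ell(v)\Leftrightarrow\ell(u^g)=\ell(v^g)\text{ for all }u,v\in D\,\}.$$

As $\ell$ is neither constant nor injective, $M_\Phi\ne V$.

Each proper cell has one of three *colours*, together with a label called its *interface*:

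- a *branch* is a node $\alpha c_0$, and has interface $x_\alpha$;
- a *plain node* is any other proper node $\alpha$, and has interface $x_\alpha$;
- a tail $\alpha1^j$ has interface $x_\alpha p$.

An atom that occurs both inside and outside a cell belongs to its interface. Two cells are *twins* if they have the same colour and the same interface. Subdividing once more than in Section 1 shows that every prefix substitution splits into colour-preserving substitutions between proper cells.

## 3 Symmetries of the labelling

To construct elements of $M_\Phi$ we use free and bound atoms, in the manner of variables in logic.

**Definition 3.1.** A *labelled space* is a finite disjoint union of cones in which every node carries a label and every atom that occurs is declared *free* or *bound*. An *isomorphism* between labelled spaces with the same free atoms is a homeomorphism $f$, given by finitely many prefix substitutions, together with a bijection $\sigma$ of atoms that fixes each free atom. We require that, for all but finitely many nodes $\alpha$, the label of $\alpha^f$ is $\sigma$ composed with the label of $\alpha$.

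We write $E+E'$ for the disjoint union of two labelled spaces, after renaming the bound atoms of each so that they do not occur in the other. We write $[w]E$ for $E$ with the atoms of $w$ declared bound. Both operations respect isomorphism. If no atom of $w$ occurs in $E'$, then $[w](E+E')=[w]E+E'$.

In $A(x)$, the atoms of $x$ are free and all others are bound. Let $B(x)$ be a copy of $\mathfrak C$, with root labelled $x$, in which the cones $c_0,c_1,\dots$ are copies of $A(x)$ with distinct bound atoms. Put
$$Y(x)=[w]A(\langle x,w\rangle).$$
A plain node, a tail or a branch with interface $x$ is then a copy of $A(x)$, $B(x)$ or $Y(x)$, respectively. Passing to children gives
$$A(x)\cong Y(x)+\sum_{j=1}^{n-1}A(xt_j)+B(xp),\qquad B(x)\cong A(x)+B(x).\tag{1}$$

Let $G\leqslant V$ be the group of homeomorphisms underlying automorphisms of $[x_\varepsilon]A(x_\varepsilon)$. If $g\in G$ has atom bijection $\sigma$, then $\ell(u^g)=\sigma\ell(u)$ for all $u\in D$. Hence $G\leqslant M_\Phi$, and $G$ acts on $X$, commuting with right multiplication by $N$. The transposition of two disjoint twins lies in $G$, since it simply exchanges the atoms created in them.

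The next lemma is the key to the construction. Part (ii) is the reason for choosing $t_j=p$, rather than the identity, when $j\geqslant n$.

**Lemma 3.2.** *Let $x$ be a label and $m\in N$.*

*(i) $A(x)+A(xm)\cong A(x)$. If $m$ is surjective, then $A(x)\cong A(xm)$.*

*(ii) $A(x)\cong B(x)\cong Y(x)$.*

*(iii) Binding those atoms of $x$ that are not atoms of $xm$ turns $A(x)$ into a space isomorphic to $A(xm)$.*

**Proof:** Say that $E$ *absorbs* $E'$ if $E+E'\cong E$. If a summand of $E$ absorbs $E'$, then so does $E$. By (1), $B(x)$ absorbs $A(x)$.

(i) Write $m=t_\eta$. The tail $\eta c_01^n$ of $A(x)$ has interface $xm$, so it shares only free atoms with its complement. Thus $B(xm)$ is a summand of $A(x)$, and so $A(x)$ absorbs $A(xm)$. If $m$ is surjective then $m^{-1}\in N$, and hence $A(x)\cong A(x)+A(xm)\cong A(xm)$.

(ii) By (i) we have $A(x)\cong A(x)+A(x)$. Expanding the second summand by (1) and absorbing the terms $A(xt_j)$, we obtain
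$$A(x)\cong A(x)+Y(x)+B(xp).\tag{2}$$
Let $y=\langle x,w\rangle$ and $z=\langle y,w'\rangle$. Apply (2) to $y$ and bind $w$. Since $yp=x$, this gives
$$Y(x)\cong B(x)+[w]\bigl(A(y)+Y(y)\bigr)=B(x)+[w][w']\bigl(A(y)+A(z)\bigr).$$
Now $y=zp$, so $A(z)$ absorbs $A(y)$. Also $\langle x,\langle w,w'\rangle\rangle=zs$ for an element $s\in V$, so $A(z)\cong A(\langle x,\langle w,w'\rangle\rangle)$. The last term of the display is therefore isomorphic to $Y(x)$. This shows that $Y(x)$ absorbs $B(x)$.

As $Y(x)$ is a summand of $A(x)$, it follows that $A(x)$ absorbs $B(x)$. Hence $A(x)\cong A(x)+B(x)\cong B(x)$ for every label $x$. In particular $A(x)$ absorbs $B(xp)\cong A(xp)$, so (2) shows that $A(x)$ absorbs $Y(x)$. Finally, $Y(x)$ absorbs $B(x)\cong A(x)$, and so $A(x)\cong A(x)+Y(x)\cong Y(x)$.

(iii) If $m$ is surjective, use (i). Otherwise let $m'$ be a $V$-map from $K$ onto $K\setminus m(K)$. Then $\langle m,m'\rangle\in N$ is surjective, so $A(x)\cong A(\langle xm,xm'\rangle)$. Binding the atoms of $xm'$ gives $Y(xm)\cong A(xm)$. □

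**Proposition 3.3.** *If $\alpha$ and $\beta$ are proper cells of the same colour, then $\alpha^g=\beta$ for some $g\in G$. Consequently $G$ is transitive on $X$, and every element of $V$ agrees locally with elements of $G$.*

**Proof:** Let $\alpha$ be a proper cell with interface $y$. We claim that its complement, with only the atoms of $y$ free, is isomorphic to $A(y)$. We use induction on the depth of $\alpha$.

Let $\pi$ be the parent of $\alpha$. Let $x$ be the label of $\pi$ if it is a node, and its interface if it is a tail. For the moment regard the atoms of $x$ as free. The complement of $\alpha$ is the sum of the complement of $\pi$ and the other children of $\pi$. By induction, the complement of $\pi$ is empty or isomorphic to $A(x)$ or $A(xp)$. By Lemma 3.2(ii), each child of $\pi$ is isomorphic to $A(xm)$ for some $m\in N$.

At least two children of $\pi$ are isomorphic to $A(x)$, namely $\pi c_0$ and $\pi c_1$ if $\pi$ is a node, and both children if it is a tail. By Lemma 3.2(i), the complement of $\alpha$ is therefore isomorphic to $A(x)$. Since $y\in xN$, the claim follows from Lemma 3.2(iii).

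Now let $\beta$ have the same colour as $\alpha$, with interface $y'$. After renaming $y(\xi)$ as $y'(\xi)$, the prefix substitution $\alpha\mapsto\beta$ is an isomorphism between the two cells. By the claim there is also an isomorphism between their complements. The two atom bijections agree on the interface, so together they define the required $g$.

Every label in $X$ is the label of a late node, and late nodes are plain, so $G$ is transitive on $X$. The last assertion holds because prefix substitutions split into colour-preserving ones. □

## 4 Maximality

Let $M_\Phi\leqslant H\leqslant V$, and write $\equiv$ for $\equiv_H$.

**Lemma 4.1.** *The relation $\equiv$ is induced by a $G$-invariant equivalence relation on $X$, also written $\equiv$. If $x\equiv y$ and $m\in N$, then $xm\equiv ym$.*

**Proof:** If $\ell(u)=\ell(v)$, then $u[j]$ and $v[k]$ are twins for $j,k\geqslant n$, so $u\equiv v$. The first assertion now follows from Lemma 1.1(i). For the second, write $m=t_\eta$. Then $\ell(u[j]\eta c_0\overline1)=\ell(u)m$ for all $u\in D$ and $j\geqslant n$, so Lemma 1.1(ii) applies to the node $\eta c_0$. □

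**Lemma 4.2.** *If $\equiv$ identifies two distinct labels, then it is universal.*

**Proof:** We first find $z\in X$ and $m,m'\in N$ with disjoint images such that $zm\equiv zm'$.

Let $x\equiv y$ and $x(\xi)\ne y(\xi)$, where these two atoms are created at $\gamma$ and $\delta$, respectively. Let $e$ be the prefix map from $K$ onto a small cone containing $\xi$. By $(*)$, if the cone is small enough then $xe=x_\gamma m$ and $ye=x_\delta m'$ with $m,m'\in N$, all atoms of $xe$ are created at $\gamma$, and all atoms of $ye$ are created at $\delta$. Moreover $xe\equiv ye$. If $\gamma=\delta$, then $m$ and $m'$ have disjoint images once the cone is small enough, as required.

If $\gamma\neq\delta$, we may assume by symmetry that $\delta$ does not lie inside $\gamma$. Then $\gamma$ is a branch and $m(K)\subseteq1K$. Shrinking the cone, we may assume that $m(K)$ lies in $10K$ or in $11K$. Let $s\in V$ transpose these two cones.

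The isomorphism $A(x_\gamma)\cong A(x_\gamma s)$ gives a map of the cone $\gamma$ to itself whose atom bijection takes $x_\gamma$ to $x_\gamma s$. This bijection fixes the interface $x_\gamma p$, so the map extends by the identity to an element of $G$. That element fixes $ye$ and takes $x_\gamma m$ to $x_\gamma sm$. Hence $x_\gamma m\equiv ye\equiv x_\gamma sm$, and $m$ and $sm$ have disjoint images.

We thus have $z,m,m'$ as required. The label $z'=z\langle m,m'\rangle$ lies in $X$ and satisfies $z'p\equiv z'q$. As $G$ is transitive on $X$, we obtain $xp\equiv xq$ for all $x\in X$. For any node $\alpha$ and any $m\in N$, apply this to the label
$$\langle x_\alpha m,w_\alpha\rangle=x_{\alpha c_0}\langle pm,q\rangle\in X.$$
It gives $x_\alpha m\equiv w_\alpha$, and taking $m$ to be the identity gives $x_\alpha\equiv w_\alpha$. Thus $x\equiv xm$ for all $x\in X$ and $m\in N$. Since $x_{\alpha c_j}=x_\alpha t_j$ for $j\geqslant1$ and $x_\alpha=x_{\alpha c_0}p$, all labels are equivalent. □

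**Lemma 4.3.** *If $\equiv$ is universal, then $H=V$.*

**Proof:** Let $\pi=u[j]$ and $\pi'=v[k]$ be disjoint late nodes. Neither contains $u$ or $v$. For suitable large $j'$ and $k'$, the nodes $u[j']$ and $v[k']$ are therefore disjoint from each other and from $\pi$ and $\pi'$, and their transposition lies in $H$. They are twins of $\pi$ and $\pi'$, respectively, so $(\pi\ \pi')\in H$.

Let $\eta\in\{\varepsilon,c_0,1^n\}$. The cells $\pi\eta$ and $u[j']\eta$ are twins. Conjugating their transposition by $(\pi\ \pi')$ shows that $(\pi'\eta\ \ u[j']\eta)\in H$, and hence $(\pi\eta\ \ \pi'\eta)\in H$. The same conclusion holds for any late nodes $\pi,\pi'$ such that $\pi\eta$ and $\pi'\eta$ are disjoint, as we see by passing through a third late node disjoint from both.

Now let $\gamma$ be a proper cell. The three choices of $\eta$ give the three colours, so by Proposition 3.3 there is $g\in G$ with $\gamma^g=\pi_0\eta$ for some late node $\pi_0$. The element $g$ takes all but finitely many late nodes to late nodes. Conjugating by $g^{-1}$, we find that $(\gamma\ \ \pi\eta)\in H$ for all but finitely many late nodes $\pi$ disjoint from $\gamma$.

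The complement of two proper cells contains infinitely many late nodes. It follows that $H$ contains the transposition of any two disjoint cells of the same colour. Every transposition in $V$ is a product of these, so $H=V$. □

**Theorem 4.4.** *The group $M_\Phi$ is a primitive maximal subgroup of $V$ and is not isomorphic to $T$. If $M_\Phi=M_\Psi$ for another such list $\Psi$ of the same length, then $\varphi_i\mapsto\psi_i$ extends to an isomorphism $\langle\Phi\rangle\to\langle\Psi\rangle$.*

**Proof:** Let $M_\Phi\leqslant H<V$. By Lemmas 4.1–4.3, the classes of $\equiv_H$ are exactly the fibres of $\ell$. Since $H$ preserves $\equiv_H$, we have $H=M_\Phi$. Thus $M_\Phi$ is maximal.

Taking $H=M_\Phi$, we also see that

$(**)$ the subgroup $M_\Phi$ determines the partition of $D$ into the fibres of $\ell$.

If $t_\eta,t_{\eta'}\in N$, then $\ell(\eta c_0\overline1)=\ell(\eta'c_0\overline1)$ if and only if $t_\eta=t_{\eta'}$. So $M_\Phi$ determines all relations between the $\widehat\varphi_i$, which proves the last assertion. Permuting three disjoint twins gives a non-abelian finite subgroup of $M_\Phi$, whereas the finite subgroups of $T$ are cyclic.

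Suppose that $M_\Phi$ stabilizes a type system $\sim$ that is neither equality nor universal. By maximality it is the whole stabilizer. Choose distinct addresses $\alpha\sim\beta$. Appending a suitable digit to both makes them disjoint, and appending $0$ then makes them nodes. Put
$$\gamma=\alpha c_0c_0c_n,\qquad\gamma'=\alpha c_0c_0c_{n+1},\qquad\delta=\beta c_0c_0c_n.$$
Then $\gamma\sim\delta$, so $(\gamma\ \delta)\in M_\Phi$. The points $\gamma c_0\overline1$ and $\gamma'c_0\overline1$ both have label $x_{\alpha c_0}$. The transposition fixes the second and takes the first to a point with label $x_{\beta c_0}$. These labels are different, since the atoms created at $\alpha c_0$ do not occur in $\beta$. This contradiction shows that $M_\Phi$ is primitive. □

## 5 Isomorphism types of primitive maximal subgroups

A group of homeomorphisms of $\mathfrak C$ is *locally moving* if every non-empty open set contains the support of a non-trivial element. We use the following form of Rubin's Theorem [Rub] (see also [BEM]): every isomorphism between two such groups is induced by an automorphism of the Boolean algebra of regular open subsets of $\mathfrak C$.

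**Proposition 5.1.** *Every isomorphism $M_\Phi\to M_\Psi$ is conjugation by a homeomorphism that normalizes $V$. In particular, each isomorphism class contains only countably many of the subgroups $M_\Phi$.*

**Proof:** Every cone contains two disjoint twins, so both groups are locally moving. The closed support of $g\in V$ is clopen, and it is the supremum of the regular open sets $U$ with $U^g\cap U=\varnothing$. The automorphism given by Rubin's Theorem therefore takes closed supports to closed supports.

For $\eta\in\{\varepsilon,c_0,1^n\}$, the cells $c_n\eta$, $c_{n+1}\eta$ and $c_{n+2}\eta$ are twins, so $c_n\eta$ is the intersection of two supports. By Proposition 3.3, so is every proper cell. Thus for both groups the supports generate the algebra of clopen sets. By Stone duality, the isomorphism is conjugation by a homeomorphism $h$.

Each $g\in V$ agrees locally with elements of $M_\Phi$. So $h^{-1}gh$ agrees locally with elements of $M_\Psi$, and hence lies in $V$. By symmetry, $h$ normalizes $V$. This normalizer is countable, because $V$ is finitely generated and has trivial centralizer in the homeomorphism group of $\mathfrak C$. □

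In the other direction, we show that certain changes of generators do not affect the isomorphism type.

**Lemma 5.2.** *Let $\Phi$ and $\Phi'$ be lists of homeomorphisms of order at most $2$ that differ in just one position, where their entries are $\varphi$ and $\varphi'$. If $\varphi^{-1}\varphi'$ lies in the group generated by $V$ and the other entries, then $M_\Phi\cong M_{\Phi'}$.*

**Proof:** Let $t_i=\widehat\varphi$ and $\widehat{\varphi'}=t_is$. Both $s$ and $s^{-1}$ have the form $t_\eta$ with $\eta$ not involving $c_i$. Call a node a *block* if $c_i$ occurs in it exactly once, as its last letter.

With these choices of $\eta$, the isomorphism $f\colon A(y)\to A(ys)$ constructed for $\Phi$ in Lemma 3.2(i) never subdivides a cell involving $c_i$. So $f$ acts by prefix substitutions on a finite partition into blocks, $c_i$-free nodes and $c_i$-free tails, and it preserves these three classes. In particular, $f$ permutes the blocks and permutes the points in which $c_i$ does not occur.

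Every point of $\mathfrak C$ factorizes uniquely, either as an infinite sequence of blocks or as finitely many blocks followed by a $c_i$-free point. Let $h$ be the bijection that applies $f$ to every factor except the first.

We first show that $h$ is a homeomorphism normalizing $V$. Call a cell $\alpha$ *settled* if it does not involve $c_i$, or ends in $c_i$, or the part after its last $c_i$ lies within a cell of the partition for $f$. For settled $\alpha$ there is an address $\alpha^*$ such that
$$(\alpha\omega)^h=\alpha^*\,\omega^{h_\alpha}\qquad(\omega\in\mathfrak C).$$
Here $h_\alpha$ is a bijection of $\mathfrak C$ that depends only on whether $\alpha$ is a node ending in $c_i$, another node, or a tail.

Given $g\in V$, every point lies in arbitrarily small settled cells $\alpha$ such that $\alpha^g$ is settled and of the same one of these three kinds. Indeed, we take a long $\alpha$ ending in $c_i$ if $c_i$ occurs infinitely often in the point, and any sufficiently long cell otherwise. It follows that $h$ is open, hence a homeomorphism, and that $h^{-1}gh$ acts on $\alpha^*$ as the substitution $\alpha^*\mapsto(\alpha^g)^*$. So $h^{-1}Vh\leqslant V$. The same argument applies to $h^{-1}$.

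For $l\geqslant0$, consider the labelling that uses $t_is$ for the first $l$ occurrences of $c_i$ in each address, and $t_i$ thereafter. For $l\geqslant 1$, apply $f$ inside every node that is a product of exactly $l$ blocks. This carries labelling $l-1$ to labelling $l$, up to a bijection of atoms. Performing these maps in turn yields $h$, and each point of $D$ is affected by only finitely many of them. Hence $h$ carries the partition of $D$ defined by $\Phi$ to that defined by $\Phi'$, and so it conjugates $M_\Phi$ to $M_{\Phi'}$. □

**Theorem 5.3.** *Let $\Gamma$ be the free group of rank $2$. There is an injective Borel map $S\mapsto M_S$ from the subsets of $\Gamma$ to the primitive maximal subgroups of $V$ such that $M_{\tau S}\cong M_S$ for all $\tau\in\Gamma$, and such that each isomorphism class contains only countably many $M_S$. Consequently, every real-valued Borel isomorphism invariant is constant on some family of $2^{\aleph_0}$ pairwise non-isomorphic primitive maximal subgroups.*

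**Proof:** Partition $K$ into five cones $U,U_a,U_{a^{-1}},U_b,U_{b^{-1}}$. Choose $a,b\in V$ so that each $s\in\{a^{\pm1},b^{\pm1}\}$ maps $K\setminus U_{s^{-1}}$ onto $U_s$, acting by a prefix substitution on each of the four cones concerned. By ping-pong, $a$ and $b$ freely generate a group $\Gamma$, each $\tau\in\Gamma$ maps $U$ onto a cone by a prefix substitution, and these cones $\tau U$ are pairwise disjoint.

For $S\subseteq\Gamma$, let $\varphi_S$ transpose the two halves of $\tau U$ for every $\tau\in S$ and fix all other points. The diameters of the cones tend to zero, so $\varphi_S$ is a homeomorphism and depends continuously on $S$. Also $\varphi_{\tau S}=\tau\varphi_S\tau^{-1}$. Put $M_S=M_{(\varphi_S,1)}$. Applying Lemma 5.2 to consecutive members of the sequence
$$(\varphi_S,1),\quad(\varphi_S,\varphi_{\tau S}),\quad(\varphi_{\tau S},\varphi_{\tau S}),\quad(\varphi_{\tau S},1)$$
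shows that $M_S\cong M_{\tau S}$.

The prefix map from $K$ onto $p(\tau U)$ equals $t_\eta$ for a node $\eta$ that does not depend on $S$. If $t_i=\widehat\varphi_S$, then $\tau\notin S$ if and only if $t_it_\eta=t_\eta$, that is, $\ell(c_i\eta c_0\overline1)=\ell(\eta c_0\overline1)$. By $(**)$, the map $S\mapsto M_S$ is injective. The countability assertion now follows from Proposition 5.1.

Use the same atoms for every $S$, topologized as a disjoint union of copies of $K$. Each $x_\alpha(\xi)$ is continuous in $S$, so each condition $\ell(u)=\ell(v)$ is closed. Hence $\{S\mid g\in M_S\}$ is Borel for every $g\in V$.

Finally, a Borel isomorphism invariant gives a $\Gamma$-invariant Borel function of $S$. The Bernoulli measure is ergodic and non-atomic, so this function is constant on a Borel set of cardinality $2^{\aleph_0}$. That set accounts for $2^{\aleph_0}$ isomorphism types. □

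## 6 Lattices of overgroups

We now turn to Theorem 6.4. The labels in this section are simply elements of a set, and all maps act on the right. Recall that a lattice is *algebraic* if it is complete and every element is a join of compact elements. A *congruence* on a set equipped with some maps is an equivalence relation preserved by each of them.

By the Grätzer–Schmidt Theorem [GS], every algebraic lattice is the congruence lattice of an algebra. We need a version with finitely many unary operations. For related reductions of the number of operations, see Lampe [Lam].

**Proposition 6.1.** *Let $L$ be an algebraic lattice with at most countably many compact elements and a compact greatest element. There are a set $X$ and maps $t_0,\dots,t_{n-1}\colon X\to X$, with $n\geqslant2$, whose congruence lattice is isomorphic to $L$. Moreover, $t_0$ is constant, with value $x_0$ say, and every element of $X$ is the image of $x_0$ under a product of the $t_j$.*

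**Proof:** Represent $L$ as the congruence lattice of an algebra $R$, and let $\mathcal F$ be its monoid of unary polynomial functions, including the constants. Then $(R,\mathcal F)$ has the same congruences. A pair lies in the congruence generated by a symmetric set of pairs exactly when its entries are joined by a chain of $\mathcal F$-images of those pairs.

Choose a non-empty countable subset of $R$ containing generators for every compact congruence. In countably many steps, enlarge it and choose a countable submonoid of $\mathcal F$ preserving it. Do this so that the submonoid contains the constants of the subset, and so that whenever a pair from the subset lies in the congruence generated by finitely many others, a chain witnessing this is included. Restriction is then an isomorphism of congruence lattices. We may therefore assume that $R$ and $\mathcal F$ are countable.

There is a finite non-empty $P\subseteq R$ such that $P\times P$ generates the universal congruence. Choose a sequence $(b_i)_{i\in\mathbb Z}$ in $P$, of some period $d$, in which every ordered pair from $P$ occurs as $(b_{i-1},b_i)$. Let $X$ be obtained from the copies $R_i=R\times\{i\}$, for $i\in\mathbb Z$, by identifying $(b_i,i)$ with $(b_i,i+1)$.

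We can choose $f_i\in\mathcal F$ so that $b_if_i=b_if_{i+1}$ for all $i$ and every member of $\mathcal F$ occurs as some $f_i$. To see this, start with a fixed constant map for $i\leqslant0$. Given the next map $f$ to be included, fix $b\in P$ and join the current value to $bf$ by a chain of $\mathcal F$-images of pairs from $P$. Traverse each link when its pair next occurs as $(b_{i-1},b_i)$, using constant maps while waiting. Then wait until $b_i=b$ and put $f_{i+1}=f$.

Equip $X$ with the following maps:

- a constant map $t_0$;
- the two shifts $(a,i)\mapsto(a,i\pm d)$;
- for $0\leqslant k<d$, the fold $(a,i)\mapsto(a,k)$;
- for $0\leqslant k<d$, the retraction onto $R_k$ that sends all earlier copies to $(b_{k-1},k)$ and all later copies to $(b_k,k)$;
- the map $(a,i)\mapsto(af_i,0)$.

Composing with shifts gives folds and retractions for every $k\in\mathbb Z$. Since all constants occur among the $f_i$, every element of $X$ can be reached from $x_0$.

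For a congruence $\theta$ on $R$, let $\widetilde\theta$ be the equivalence relation generated by imposing $\theta$ on each copy. Each of our maps sends each copy into a single copy by a member of $\mathcal F$, so $\widetilde\theta$ is a congruence. Folding shows that it restricts to $\theta$ on each copy.

Conversely, let $\rho$ be a congruence on $X$. The folds show that it induces the same relation $\theta$ on every copy, and the last map shows that $\theta$ is a congruence on $R$. If $\rho$ relates $(a,i)$ to $(a',j)$ with $i<j$, the retractions show that $a,b_i,\dots,b_{j-1},a'$ are all $\theta$-equivalent. Hence $\rho=\widetilde\theta$. □

Fix such data, and let $t_j$ be the identity for $j\geqslant n$. Label the nodes by $\ell(\varepsilon)=x_0$ and $\ell(\alpha c_j)=\ell(\alpha)t_j$. Give the tails $\alpha1^j$ and the point $\alpha\overline1$ the label $\ell(\alpha)$. As $t_0$ is constant, every cone contains nodes and tails with every label. For a congruence $\theta$ on $X$, define
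$$V_\theta=\{\,g\in V\mid\ell(u^g)\mathrel\theta\ell(u)\text{ for all }u\in D\,\}.$$
The *$\theta$-type* of a cell records whether it is a node or a tail, together with the $\theta$-class of its label.

**Lemma 6.2.** *The group $V_\theta$ is generated by the transpositions of disjoint cells of the same $\theta$-type.*

**Proof:** These transpositions generate a subgroup $Q$ of $V_\theta$. Let $g\in V_\theta$, and write it as a map between partitions into cells that takes nodes to nodes and tails to tails. A cell $\alpha$ has the same label as $\alpha\overline1$, so $g$ preserves $\theta$-types. After multiplying by two generators of $Q$, we may assume that $g$ is the identity on a proper node $\alpha$, and that it maps a partition $\mathcal U$ containing $\alpha$ to a partition $\mathcal U'$.

Both partitions refine the coarsest partition $\mathcal R$ into cells that contains $\alpha$. Let $\nu_1,\dots,\nu_r$ be the cells subdivided in passing from $\mathcal R$ to $\mathcal U$, with descendants listed before ancestors. Form the corresponding list for $\mathcal U'$.

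The partitions $\mathcal U$ and $\mathcal U'$ have equally many cells of each $\theta$-type. Subdividing a node adds one tail with the same label, while subdividing a tail does not change the number of tails with any label. Counting tails therefore shows that the two lists have equally many nodes of each $\theta$-type. Subdividing a tail adds one node with the same label, so counting nodes now shows that they also have equally many tails of each $\theta$-type.

Choose disjoint cells $\delta_1,\dots,\delta_r$ inside $\alpha$ with the $\theta$-types of $\nu_1,\dots,\nu_r$. In each of $\mathcal R$, $\mathcal U$ and $\mathcal U'$, replace $\alpha$ by one fixed partition into cells that includes the $\delta_i$. Let $\mathcal R^*$ be obtained from $\mathcal R$ by subdividing each $\delta_i$ once.

The product $h=(\nu_1\ \delta_1)\cdots(\nu_r\ \delta_r)\in Q$ maps $\mathcal U$ to $\mathcal R^*$ by prefix substitutions that preserve $\theta$-types. Indeed, its $i$th factor replaces $\delta_i$ and the children of $\nu_i$ by $\nu_i$ and the children of $\delta_i$. In the same way, some $h'\in Q$ maps $\mathcal U'$ to $\mathcal R^*$. Then $h^{-1}gh'$ permutes the cells of $\mathcal R^*$ and preserves their $\theta$-types, so it lies in $Q$. Hence $g\in Q$. □

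Let $\Delta$ denote the equality relation on $X$.

**Proposition 6.3.** *The map $\theta\mapsto V_\theta$ is an isomorphism from the congruence lattice of $X$ onto $[V_\Delta,V]$.*

**Proof:** By considering transpositions of nodes, we see that $V_\theta\leqslant V_{\theta'}$ if and only if $\theta\subseteq\theta'$. It remains to prove surjectivity, so let $V_\Delta\leqslant H\leqslant V$. Points with the same label are related by $\equiv_H$, so by Lemma 1.1(i) this relation is induced by an equivalence relation $\theta$ on $X$. Lemma 1.1(ii), with $\eta=c_j$, shows that $\theta$ is a congruence.

Each $h\in H$ induces a permutation of $X/\theta$. For every sufficiently long node $\alpha$, the address $\alpha^h$ is a node and $(\alpha c_j)^h=\alpha^hc_j$. Every label occurs at such nodes, so the permutation commutes with every $t_j$. As $t_0$ is constant, the permutation fixes the class of $x_0$, and hence it fixes every class. Thus $H\leqslant V_\theta$.

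Conversely, let $\alpha$ and $\beta$ be disjoint cells of the same $\theta$-type. Choose points $u,v\in D$ outside them with labels $\ell(\alpha)$ and $\ell(\beta)$. As $u\equiv_Hv$, there are late nodes $\gamma$ and $\delta$ with these labels, disjoint from each other and from $\alpha$ and $\beta$, such that $(\gamma\ \delta)\in H$. Put $\eta=\varepsilon$ if $\alpha$ is a node, and $\eta=1^n$ if it is a tail. Then $(\alpha\ \ \gamma\eta)$ and $(\beta\ \ \delta\eta)$ lie in $V_\Delta$. Conjugating the first by $(\gamma\ \delta)$ gives $(\alpha\ \ \delta\eta)\in H$, and therefore $(\alpha\ \beta)\in H$. By Lemma 6.2, $V_\theta\leqslant H$. □

**Theorem 6.4.** *A lattice is isomorphic to $[H,V]$ for some $H\leqslant V$ if and only if it is algebraic, has at most countably many compact elements, and has a compact greatest element.*

**Proof:** The lattice $[H,V]$ is algebraic, and its compact elements are the subgroups generated by $H$ and a finite set. There are at most countably many of these, and $V$ is one of them. The converse follows from Propositions 6.1 and 6.3. □

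## 7 Questions

We have not determined exactly when two of the groups $M_\Phi$ are isomorphic. In particular, we do not claim that $M_S\cong M_{S'}$ forces $S'$ to be a translate of $S$.

**Question 1.** Does the abstract group $M_\Phi$ determine the groupoid of germs of $\langle V,\Phi\rangle$? Is isomorphism of primitive maximal subgroups of $V$ a universal countable Borel equivalence relation?

Only countably many of our maximal subgroups can be finitely generated.

**Question 2.** For which lists $\Phi$ is $M_\Phi$ finitely generated, or finitely presented?

Finally, the subgroups used in Section 6 come from type systems.

**Question 3.** Which lattices occur as $[H,V]$ with $H$ primitive?
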